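\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\go}{{G^{(0)}}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\omax}{\otimes_{\max}}
\newcommand{\osig}{\otimes_\sigma}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[Nuclearity and Exactness: a Short Proof]{A Short Proof of Nuclearity and Exactness for Groupoid Crossed Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Groupoid crossed product, measurewise amenability, completely positive approximation, nuclearity, exactness.}
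\subjclass[2020]{46L55, 46L06, 22A22}

\begin{document}

\begin{abstract}
Let $G$ be a measurewise amenable groupoid acting on a $C^*$-bundle $\A$ with section algebra $A$. We show by an elementary argument that the identity map of $\A \rtimes G$ is a pointwise limit of completely positive contractions that factor through the algebras $M_n(A)$. LaLonde's theorems that $\A \rtimes G$ is nuclear or exact whenever $A$ is follow in a few lines, as does the equality of the full and reduced crossed products. No representation is disintegrated. We also shorten the proof that reduced crossed products by exact groupoids preserve exactness.
\end{abstract}

\maketitle

\section{Introduction}

Crossed products by amenable groups inherit the main approximation properties of their coefficient algebras. Green proved this for nuclearity \cite[Prop.~14]{green}, and Kirchberg for exactness \cite[Prop.~7.1(v)]{kirchberg}. For a discrete group there is a transparent explanation: F{\o}lner sets produce approximate factorizations of the crossed product through matrix algebras over the coefficient algebra \cite[\S 4.2]{BO}. Nilsen and Smith \cite{NS} used approximate factorizations to treat locally compact amenable groups.

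For groupoids, Anantharaman-Delaroche and Renault showed that measurewise amenability of $G$ makes $C^*(G)$ nuclear \cite[Cor.~6.2.14]{ADR}, and LaLonde \cite{lalonde} extended the theorems of Green and Kirchberg to arbitrary separable dynamical systems $(\A, G, \alpha)$. His proof of nuclearity constructs an action on $\A \omax B$, applies Renault's disintegration theorem to exchange the crossed product with the tensor product, invokes the theorem of Sims and Williams \cite{SW} that full and reduced crossed products agree, and then compares several induced representations. The later extension to Fell bundles \cite{lalonde2} is deduced from this result. There are other proofs and stronger results for \'etale groupoids \cite{takeishi, kranz22, BM}. The article \cite{kranz22}, which also outlines the non-\'etale case, again relies on disintegration.

The purpose of this note is to show that the explanation available for discrete groups works for every measurewise amenable groupoid, and that it makes all of the steps just listed unnecessary. We prove that $\A \rtimes_\alpha G$ approximately factors through the algebras $M_n(A)$, by way of two observations about the expression
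\[
	d^* * (h f) * d .
\]
Here $d$ and $f$ are compactly supported sections, and $h$ is one of the positive definite functions that occur in the definition of amenability. First, $h$ can be chosen to make this expression close in norm to $d^* * f * d$, because convolution turns an arbitrary measure on the unit space into one dominated by a quasi-invariant measure. Second, as a function of $f$ the expression is a limit of maps that visibly factor through $M_n(A)$, because a section over $G^{(2)}$ can be approximated by sums of products.

Both observations have antecedents. Averaging a measure to make it quasi-invariant, and compensating by a convolution, is the key idea in Kranz's recent proof that measurewise and topological amenability coincide \cite{kranz26}. The accompanying Hahn--Banach argument is the classical one, used for groupoids in \cite{ADR, renault15}. We need less than Kranz's theorem, since the factor $d^*$ already supplies the convolution, and we prove what we need directly. The second observation is a form of Fell's absorption principle. Compare \cite{takeishi, BKMS} for multipliers in the \'etale case, and \cite{BHM} for the use of sections over $G^{(2)}$ in place of measure theory.

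Section 2 fixes notation for crossed products. The two observations are proved in Sections 3 and 4, and nuclearity is deduced in Section 5. Section 6 treats exactness, first for measurewise amenable groupoids and then, by an independent argument, for exact groupoids.

In what follows, $G$ is a second countable locally compact Hausdorff groupoid with a Haar system $\lambda = \{\lambda^u\}_{u \in \go}$. We write $\odot$, $\osig$ and $\omax$ for the algebraic, spatial and maximal tensor products. Our reference for upper semicontinuous $C^*$-bundles is \cite[Appendix C]{TFB2}.

\section{Groupoid Crossed Products}

Let $\lambda_u$ be the image of $\lambda^u$ under inversion. The existence of a Haar system implies that $r$ and $s$ are open, and that $\lambda^u(K)$ and $\lambda_u(K)$ are bounded in $u$ for each compact set $K$.

A \emph{groupoid dynamical system} $(\A, G, \alpha)$ consists of an upper semicontinuous $C^*$-bundle $\A$ over $\go$ and a continuous action of $G$ by isomorphisms $\alpha_\gamma : \A_{s(\gamma)} \to \A_{r(\gamma)}$. We put $A = \Gamma_0(\go, \A)$, and call the system \emph{separable} if $A$ is separable. One such system is fixed for the rest of the paper.

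The formulas are shortest if the action is absorbed into the multiplication. Write the elements of the pullback $r^*\A$ as pairs $(a, \gamma)$ with $a \in \A_{r(\gamma)}$, and set
\[
	(a, \gamma)(b, \eta) = (a\,\alpha_\gamma(b), \gamma\eta), \qquad (a, \gamma)^* = (\alpha_\gamma^{-1}(a^*), \gamma^{-1}).
\]
These operations are continuous. The product is associative and submultiplicative, and the involution is isometric and reverses products. \emph{All products and adjoints of elements of $r^*\A$ are taken in this sense.} The usual $*$-algebra structure on $\Gamma_c := \Gamma_c(G, r^*\A)$ then reads
\[
	f * g(\gamma) = \int f(\eta) g(\eta^{-1}\gamma) \, d\lambda^{r(\gamma)}(\eta), \qquad f^*(\gamma) = f(\gamma^{-1})^*,
\]
so that
\begin{equation}\label{eq:star}
	f^* * g(\gamma) = \int f(y)^* g(y\gamma) \, d\lambda_{r(\gamma)}(y).
\end{equation}
The crossed product $\A \rtimes_\alpha G$ is the completion of $\Gamma_c$ in the universal norm $\norm{\cdot}$. We use three basic facts about it; see \cite{MW} and \cite[\S 4.1]{SW2}.
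\begin{enumerate}[label=(\alph*)]
	\item\label{f:ilt} For each compact $K \subset G$ there is a constant $C_K$ such that $\norm{f} \le C_K \norm{f}_\infty$ whenever $\supp f \subset K$.
	\item\label{f:mult} The formula $(af)(\gamma) = a(r(\gamma)) f(\gamma)$ defines a homomorphism from $A$ to the multiplier algebra of $\A \rtimes_\alpha G$.
	\item\label{f:reg} Let $\Zz$ be the Hilbert $A$-module obtained by completing $\Gamma_c$ for the inner product
	\[
		\ip{z}{w}(u) = \int z(x)^* w(x) \, d\lambda_u(x).
	\]
	Then $\Lambda(f) z = f * z$ defines a homomorphism $\Lambda : \A \rtimes_\alpha G \to \Ll(\Zz)$. Its image is the reduced crossed product $\A \rtimes_{\alpha, r} G$.
\end{enumerate}

\begin{rem}
If the universal norm is defined by the representations that are bounded for the $I$-norm, then \ref{f:ilt} is immediate. In \cite{lalonde} it is defined by the representations that are continuous in the inductive limit topology. The disintegration theorem shows that the two norms agree, but our argument does not need this. Once the supremum defining the second norm is finite, as the definition presupposes, \ref{f:ilt} follows from the uniform boundedness principle on the Banach space of sections supported in $K$.
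\end{rem}

We also use the following consequence of a partition of unity argument \cite[Prop.~C.24]{TFB2}. For an upper semicontinuous $C^*$-bundle over a locally compact Hausdorff space $Y$, a $C_0(Y)$-submodule of the space of $C_0$-sections is uniformly dense as soon as its values are dense in each fiber.

\section{Preliminaries on Amenability}

Call a Borel function $\xi : G \to [0, \infty)$ \emph{admissible} if $\int \xi^2 \, d\lambda^u \le 1$ for all $u \in \go$, and put
\[
	h_\xi(\eta) = \int \xi(x)\, \xi(\eta^{-1} x) \, d\lambda^{r(\eta)}(x).
\]
Then $0 \le h_\xi \le 1$ by the Cauchy--Schwarz inequality. Let $S$ be the set of admissible functions in $C_c(G)$. For $\xi \in S$ we have $h_\xi = \xi * \xi^* \in C_c(G)$.

A finite measure $\mu$ on $\go$ is \emph{quasi-invariant} if the null sets of $\mu \circ \lambda = \int \lambda^u \, d\mu(u)$ are preserved by inversion.

\begin{defn}
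The groupoid $G$ is \emph{measurewise amenable} if for every finite quasi-invariant measure $\mu$ there are admissible functions $\xi_n$ such that $h_{\xi_n} \to 1$ in the weak-$*$ topology of $L^\infty(G, \mu \circ \lambda)$.
\end{defn}

This is one of the standard equivalent forms of the definition \cite[Prop.~3.2.14(v)]{ADR}. It is the form used in \cite[\S 4]{SW}, whose functions $f_n$ give ours by $\xi_n(x) = |f_n(x^{-1})|$. The aim of this section is to convert it into a norm estimate.

\begin{prop}\label{prop:norm}
Suppose $G$ is measurewise amenable. Given $d \in \Gamma_c$, a finite set $F \subset \Gamma_c$ and $\varepsilon > 0$, there is a $\xi \in S$ such that
\[
	\norm{d^* * (h_\xi f) * d - d^* * f * d} < \varepsilon \quad \text{for all } f \in F.
\]
\end{prop}

Choose $k \in C_c(G)$ with $k(x) \ge \norm{g(x)}$ for all $x \in G$ and $g \in F \cup \{d^*\}$. For admissible $\xi$, put
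\[
	R_\xi(u) = \iint k(x)\, k(\eta) \bigl(1 - h_\xi(\eta)\bigr) \, d\lambda^{s(x)}(\eta) \, d\lambda^u(x) \ge 0.
\]
If $\xi \in S$, then $R_\xi \in C_c(\go)$. Note that the measure in the next lemma need not be quasi-invariant.

\begin{lem}\label{lem:weak}
If $G$ is measurewise amenable, then $\inf_{\xi \in S} \int R_\xi \, d\mu_0 = 0$ for every finite positive Borel measure $\mu_0$ on $\go$.
\end{lem}

\begin{proof}
As $\mu_0 \circ \lambda$ is $\sigma$-finite, there is a strictly positive integrable Borel function $p \ge k$. Let $\mu$ be the image of the finite measure $p \cdot (\mu_0 \circ \lambda)$ under $s$, and let $\nu = \mu \circ \lambda$. By left invariance, for Borel $N \subset G$,
\[
	\nu(N) = \iiint p(x)\, 1_N(x^{-1} y) \, d\lambda^u(y) \, d\lambda^u(x) \, d\mu_0(u).
\]
Since $p > 0$, interchanging $x$ and $y$ shows that $\nu(N) = 0$ if and only if $\nu(N^{-1}) = 0$. So $\mu$ is quasi-invariant. Since $k \le p$,
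\[
	\int R_\xi \, d\mu_0 \le \int k\,(1 - h_\xi) \, d\nu,
\]
and amenability provides admissible $\xi$ for which the right side is as small as we like.

It remains to replace such a $\xi$ by an element of $S$. We have $\xi \in L^2(\nu)$, so there are nonnegative $\zeta_n \in C_c(G)$ with $\sum_n \norm{\zeta_n - \xi}_{L^2(\nu)}^2 < \infty$. Then $\zeta_n \to \xi$ in $L^2(\lambda^u)$ for all $u$ outside a $\mu$-null set $Y$. This remains true after dividing $\zeta_n(x)$ by $\max(1, \norm{\zeta_n}_{L^2(\lambda^{r(x)})})$, so we may assume $\zeta_n \in S$. Now $h_{\zeta_n} \to h_\xi$ pointwise outside $r^{-1}(Y) \cup s^{-1}(Y)$, which is $\nu$-null by quasi-invariance. Dominated convergence gives $\int k(1 - h_{\zeta_n}) \, d\nu \to \int k(1 - h_\xi) \, d\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
Applying the lemma to the sum of the total variations of finitely many measures, we see that $0$ lies in the weak closure of $\{R_\xi : \xi \in S\}$ in $C_0(\go)$. By the Hahn--Banach theorem, there are convex combinations $\sum_j c_j R_{\xi_j}$ of arbitrarily small supremum norm. The function $\xi = (\sum_j c_j \xi_j^2)^{1/2}$ belongs to $S$, and $h_\xi \ge \sum_j c_j h_{\xi_j}$ by the Cauchy--Schwarz inequality. Thus $R_\xi \le \sum_j c_j R_{\xi_j}$, and so $\inf_{\xi \in S} \norm{R_\xi}_\infty = 0$.

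For $f \in F$, the section $d^* * ((1 - h_\xi) f) * d$ is supported in a compact set independent of $\xi$. By the choice of $k$, its value at $\gamma$ has norm at most $\norm{d}_\infty R_\xi(r(\gamma))$. Now apply \ref{f:ilt}.
\end{proof}

\section{Completely Positive Approximations}

Call a map $\A \rtimes_{\alpha, r} G \to \A \rtimes_\alpha G$ \emph{$A$-factorable} if it is a composition of completely positive maps
\[
	\A \rtimes_{\alpha, r} G \xrightarrow{\ \varphi\ } M_n(A) \xrightarrow{\ \psi\ } \A \rtimes_\alpha G
\]
for some $n$. Our results on amenable groupoids all come from the following theorem.

\begin{thm}\label{thm:approx}
If $G$ is measurewise amenable, there is a net of $A$-factorable contractions $\theta_i$ such that $\theta_i(\Lambda(a)) \to a$ in norm for every $a \in \A \rtimes_\alpha G$. In particular, $\Lambda$ is an isomorphism of $\A \rtimes_\alpha G$ onto $\A \rtimes_{\alpha, r} G$.
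\end{thm}

The maps are supplied by a lemma in which amenability plays no part.

\begin{lem}\label{lem:factor}
Let $\xi \in S$ and $d \in \Gamma_c$. There is a sequence of $A$-factorable maps $\theta_m$ such that $\theta_m(\Lambda(f)) \to d^* * (h_\xi f) * d$ for every $f \in \Gamma_c$.
\end{lem}

\begin{proof}
Consider continuous compactly supported functions $W : G^{(2)} \to r^*\A$ such that $W(x,y)$ lies over $xy$. For $f \in \Gamma_c$, define a section of $r^*\A$ by
\[
	T_W f(\gamma) = \iiint W(x,y)^* f(\eta)\, W(\eta^{-1}x, y\gamma) \, d\lambda^{r(x)}(\eta) \, d\lambda_{r(y)}(x) \, d\lambda_{r(\gamma)}(y).
\]
The integrand is continuous and compactly supported, with values in the fiber over $\gamma$. We evaluate the integral in two cases.

Suppose first that
\begin{equation}\label{eq:products}
	W(x,y) = \sum_{j=1}^n z_j(x)\, d_j(y), \qquad z_j, d_j \in \Gamma_c.
\end{equation}
Integrating $z_i(x)^* f(\eta) z_j(\eta^{-1}x)$ over $\eta$ and $x$ gives $\ip{z_i}{f * z_j}(r(y))$. Hence, by \eqref{eq:star},
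\[
	T_W f = \sum_{i,j} d_i^* * \bigl( \ip{z_i}{f * z_j}\, d_j \bigr) = \psi \circ \varphi(\Lambda(f)),
\]
where
\[
	\varphi(T) = \bigl[ \ip{z_i}{T z_j} \bigr]_{i,j}, \qquad \psi\bigl([a_{ij}]\bigr) = \sum_{i,j} d_i^*\, a_{ij}\, d_j .
\]
These maps are completely positive, by \ref{f:reg} and \ref{f:mult}, so $\psi \circ \varphi$ is $A$-factorable.

Suppose next that $W(x,y) = \xi(x)\, d(xy)$. Substitute $t = xy$ for $x$, so that $t$ and $y$ are both integrated against $\lambda_{r(\gamma)}$. For fixed $t$, the map $y \mapsto x = t y^{-1}$ carries $\lambda_{r(\gamma)}$ to $\lambda^{r(t)}$. By Fubini's theorem,
\[
	T_W f(\gamma) = \iiint \xi(x)\, \xi(\eta^{-1}x)\; d(t)^* f(\eta)\, d(\eta^{-1} t \gamma) \, d\lambda^{r(t)}(x) \, d\lambda^{r(t)}(\eta) \, d\lambda_{r(\gamma)}(t).
\]
The integral over $x$ produces $h_\xi(\eta)$, so $T_W f = d^* * (h_\xi f) * d$ by \eqref{eq:star}.

Finally, we approximate this second $W$ by functions of the first kind. The functions \eqref{eq:products} form a space of sections of the pullback of $\A$ along $(x,y) \mapsto r(x)$, and their values are dense in each fiber. This space is stable under multiplication by $\chi(x)\chi'(y)$ for $\chi, \chi' \in C_c(G)$, so its uniform closure is a $C_0(G^{(2)})$-module by the Stone--Weierstrass theorem. Hence there are $W_m$ of the form \eqref{eq:products} converging uniformly to $W$. Multiplying by a fixed cutoff $\chi(x)\chi(y)$ equal to $1$ on $\supp W$, we may assume that $W$ and all the $W_m$ are supported in $K \times K$ for one compact set $K$. Then the sections $T_{W_m} f$ vanish off $K^{-1}K$. They converge uniformly to $T_W f$, because the variables $x$, $y$ and $\eta$ range over $K$, $K$ and $\supp f$, whose Haar measures are uniformly bounded. By \ref{f:ilt} they converge in norm.
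\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
We write convolution as juxtaposition. Let $F \subset \Gamma_c$ be finite and let $\varepsilon > 0$. By approximating a member of an approximate unit, choose $d \in \Gamma_c$ with $\norm{d} < 1$ and $\norm{d^* d^* f d d - f} < \varepsilon$ for $f \in F$. Proposition \ref{prop:norm} and Lemma \ref{lem:factor} give an $A$-factorable map $\theta'$ with $\theta'(\Lambda(g))$ as close as we wish to $d^* g d$ for all $g$ in the finite set $d^* F d \cup \{d^* d\}$. We can therefore arrange that
\[
	\norm{\theta'(\Lambda(d^* d))} < 1 \quad \text{and} \quad \norm{\theta'(\Lambda(d^* f d)) - f} < \varepsilon \quad \text{for } f \in F.
\]
The map $\theta(T) = \theta'(\Lambda(d)^* T \Lambda(d))$ is $A$-factorable. It is a contraction, since the same formula defines a completely positive map on the unitization whose value at $1$ is $\theta'(\Lambda(d^* d))$.

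Indexing these maps by $(F, \varepsilon)$, we obtain contractions $\theta_i$ with $\theta_i(\Lambda(a)) \to a$ for $a \in \Gamma_c$, and hence for all $a$. In particular $\norm{a} \le \norm{\Lambda(a)}$.
\end{proof}

\section{Nuclearity}

We can now prove the main theorem of \cite{lalonde}.

\begin{thm}\label{thm:nuclear}
Let $(\A, G, \alpha)$ be a separable groupoid dynamical system. If $G$ is measurewise amenable and $A$ is nuclear, then $\A \rtimes_\alpha G$ is nuclear.
\end{thm}

\begin{proof}
Identify $D = \A \rtimes_\alpha G$ with the reduced crossed product, and let $\theta_i = \psi_i \circ \varphi_i$ be as in Theorem \ref{thm:approx}. Let $B$ be any $C^*$-algebra. Tensor products of completely positive maps are completely positive for both the spatial and the maximal norm \cite[Thm.~3.5.3]{BO}. As $M_{n_i}(A)$ is nuclear, we get completely positive maps
\[
	\Theta_i : D \osig B \xrightarrow{\varphi_i \otimes \id} M_{n_i}(A) \osig B = M_{n_i}(A) \omax B \xrightarrow{\psi_i \otimes \id} D \omax B.
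\]
The norm of a completely positive map can be computed on an approximate unit. Using one made of elementary tensors, we find $\norm{\Theta_i} \le \norm{\theta_i} \le 1$. For $t \in D \odot B$ we have $\Theta_i(t) \to t$ in $D \omax B$, and therefore $\norm{t}_{\max} \le \norm{t}_\sigma$.
\end{proof}

\section{Exactness}

Recall that a $C^*$-algebra $D$ is \emph{exact} if, for every ideal $J$ of a $C^*$-algebra $B$, the kernel of $D \osig B \to D \osig (B/J)$ is $D \osig J$. For amenable groupoids the same factorizations do all the work.

\begin{thm}\label{thm:exact}
Let $(\A, G, \alpha)$ be a separable groupoid dynamical system. If $G$ is measurewise amenable and $A$ is exact, then $\A \rtimes_\alpha G$ is exact.
\end{thm}

\begin{proof}
Keep the notation of the previous proof, and let $t$ be in the kernel of $D \osig B \to D \osig (B/J)$. Then $(\varphi_i \otimes \id)(t)$ has image zero in $M_{n_i}(A) \osig (B/J)$. Since $M_{n_i}(A)$ is exact, it lies in $M_{n_i}(A) \osig J$. Hence $(\theta_i \otimes \id)(t) \in D \osig J$. The maps $\theta_i \otimes \id$ are contractions of $D \osig B$ converging pointwise to the identity, so $t \in D \osig J$.
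\end{proof}

LaLonde obtains Theorem \ref{thm:exact} from a more general statement about reduced crossed products, which we now prove as well.

\begin{defn}
The groupoid $G$ is \emph{exact} if the sequence
\[
	0 \to \I \rtimes_r G \to \E \rtimes_r G \to (\E/\I) \rtimes_r G \to 0
\]
is exact for every separable dynamical system $(\E, G, \beta)$ and every invariant ideal $I$ of its section algebra $E$. Here $\I$ and $\E/\I$ are the bundles of $I$ and $E/I$, and invariance means that $\beta_\gamma(\I_{s(\gamma)}) = \I_{r(\gamma)}$ for all $\gamma$.
\end{defn}

\begin{thm}\label{thm:exact2}
Let $(\A, G, \alpha)$ be a separable groupoid dynamical system. If $G$ and $A$ are exact, then $\A \rtimes_{\alpha, r} G$ is exact.
\end{thm}

As in \cite{kirchberg, lalonde}, the point is that reduced crossed products commute with spatial tensor products. In \cite{lalonde} this is derived from the corresponding result for full crossed products, and the fibers of $A \osig B$ are identified by means of the deep fact that exact $C^*$-algebras have property~C. Both steps can be avoided. The openness of $r$ and $s$ gives an action on the fibers whatever their norms may be, and the regular module is then an exterior tensor product.

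\begin{prop}\label{prop:tensor}
Let $B$ be a separable $C^*$-algebra, and let $\E$ be the bundle of the $C_0(\go)$-algebra $A \osig B$. Each $\E_u$ is a $C^*$-completion of $\A_u \odot B$, and the maps $\alpha_\gamma \odot \id$ extend to an action $\beta$ of $G$ on $\E$. There is an isomorphism
\[
	(\A \rtimes_{\alpha, r} G) \osig B \cong \E \rtimes_{\beta, r} G
\]
that takes $f \otimes b$ to the section $\gamma \mapsto f(\gamma) \otimes b$, for $f \in \Gamma_c$ and $b \in B$.
\end{prop}

\begin{proof}
For $t = \sum_j a_j \otimes b_j \in A \odot B$, put $t(v) = \sum_j a_j(v) \otimes b_j \in \A_v \odot B$. The evaluations separate the points of $A$, so $\norm{t}_\sigma = \sup_v \norm{t(v)}_\sigma$. The norm of the image of $t$ in $\E_u$ is the infimum of $\norm{\chi \cdot t}_\sigma$ over $\chi \in C_0(\go)$ with $0 \le \chi \le 1$ and $\chi(u) = 1$. It therefore equals
\begin{equation}\label{eq:fiber}
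	\inf_{U \ni u} \, \sup_{v \in U} \norm{t(v)}_\sigma,
\end{equation}
where $U$ runs over the neighborhoods of $u$. This number is at least $\norm{t(u)}_\sigma$. It vanishes if $t(u) = 0$, since $t$ can then be written with $a_j(u) = 0$ for all $j$. So $\E_u$ is a $C^*$-completion of $\A_u \odot B$.

Fix $\gamma \in G$. Choose $a_j' \in A$ with $a_j'(r(\gamma)) = \alpha_\gamma(a_j(s(\gamma)))$, and let $t' = \sum_j a_j' \otimes b_j$. In any $C^*$-norm, the distance from $(\alpha_\eta \odot \id)(t(s(\eta)))$ to $t'(r(\eta))$ is at most
\[
	\delta(\eta) = \sum_j \norm{\alpha_\eta(a_j(s(\eta))) - a_j'(r(\eta))} \norm{b_j},
\]
which vanishes at $\gamma$ and tends to $0$ as $\eta \to \gamma$. In particular, $\norm{t(s(\eta))}_\sigma$ and $\norm{t'(r(\eta))}_\sigma$ differ by at most $\delta(\eta)$. Since $s$ and $r$ are continuous and open, they carry the neighborhoods of $\gamma$ to neighborhood bases at $s(\gamma)$ and $r(\gamma)$. By \eqref{eq:fiber}, the norm of $t$ in $\E_{s(\gamma)}$ equals that of $t'$ in $\E_{r(\gamma)}$. Thus $\alpha_\gamma \odot \id$ extends to an isomorphism $\beta_\gamma$, and clearly $\beta_{\gamma\eta} = \beta_\gamma \beta_\eta$.

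To check continuity, let $\eta_i \to \gamma$ and $c_i \to c$ with $c_i \in \E_{s(\eta_i)}$. Given $\varepsilon > 0$, choose $t$ with $\norm{c - t(s(\gamma))} < \varepsilon$, and $t'$ as above. Then $\norm{\beta_\gamma(c) - t'(r(\gamma))} < \varepsilon$, and eventually $\norm{\beta_{\eta_i}(c_i) - t'(r(\eta_i))} < 2\varepsilon$. As $t'$ is a continuous section of $\E$, it follows that $\beta_{\eta_i}(c_i) \to \beta_\gamma(c)$ \cite[Prop.~C.20]{TFB2}.

The sections $f \otimes b$ span a $C_0(G)$-submodule of $\Gamma_c(G, r^*\E)$ whose values are dense in each fiber. It is uniformly dense, and after multiplying by cutoffs we see that it is dense in the inductive limit topology. Moreover,
\[
	\ip{z \otimes b}{w \otimes c} = \ip{z}{w} \otimes b^*c, \qquad (f \otimes b) * (z \otimes c) = (f * z) \otimes bc.
\]
So the module \ref{f:reg} of the system $(\E, G, \beta)$ is the exterior tensor product $\Zz \otimes B$, on which $f \otimes b$ acts as $\Lambda(f) \otimes b$. The natural homomorphism $\Ll(\Zz) \osig B \to \Ll(\Zz \otimes B)$ is injective \cite[Ch.~4]{lance}, and it restricts to the required isomorphism.
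\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact2}]
Let $D = \A \rtimes_{\alpha, r} G$, and let $J$ be an ideal of $B$. Every element of $D \osig B$ lies in $D \osig B_0$ for some separable subalgebra $B_0$, and $D \osig (B_0/(B_0 \cap J))$ embeds in $D \osig (B/J)$. We may therefore assume that $B$ is separable. Since $A$ is exact, so is the sequence
\[
	0 \to A \osig J \to A \osig B \to A \osig (B/J) \to 0.
\]
Its maps are $C_0(\go)$-linear and intertwine the actions of Proposition \ref{prop:tensor}, as one sees on elementary tensors. Since $G$ is exact, the sequence of reduced crossed products is exact. The isomorphisms of Proposition \ref{prop:tensor} identify it with
\[
	0 \to D \osig J \to D \osig B \to D \osig (B/J) \to 0. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADR} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable groupoids}, Monographies de L'Enseignement Math\'ematique, vol.~36, Geneva, 2000.

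\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics, vol.~88, Amer. Math. Soc., 2008.

\bibitem{BHM} A. Buss, R. Holkar, and R. Meyer, \emph{A universal property for groupoid $C^*$-algebras. II. Fell bundles}, arXiv:2604.04397.

\bibitem{BKMS} A. Buss, B. Kwa\'sniewski, A. McKee, and A. Skalski, \emph{Fourier--Stieltjes category for twisted groupoid actions}, arXiv:2405.15653.

\bibitem{BM} A. Buss and D. Mart\'inez, \emph{Approximation properties of Fell bundles over inverse semigroups and non-Hausdorff groupoids}, arXiv:2302.14466.

\bibitem{green} P. Green, \emph{The local structure of twisted covariance algebras}, Acta Math. \textbf{140} (1978), 191--250.

\bibitem{kirchberg} E. Kirchberg, \emph{Commutants of unitaries in UHF algebras and functorial properties of exactness}, J. Reine Angew. Math. \textbf{452} (1994), 39--77.

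\bibitem{kranz22} J. Kranz, \emph{Amenability for actions of \'etale groupoids on $C^*$-algebras and Fell bundles}, arXiv:2209.04325.

\bibitem{kranz26} J. Kranz, \emph{Topological and measurewise amenability for locally compact groupoids}, arXiv:2611.10010.

\bibitem{lalonde} S. M. LaLonde, \emph{Nuclearity and exactness for groupoid crossed products}, J. Operator Theory \textbf{74} (2015), 213--245; arXiv:1406.1749.

\bibitem{lalonde2} S. M. LaLonde, \emph{Some consequences of the stabilization theorem for Fell bundles over exact groupoids}, arXiv:1710.03808.

\bibitem{lance} E. C. Lance, \emph{Hilbert $C^*$-modules}, London Math. Soc. Lecture Note Series, vol.~210, Cambridge Univ. Press, 1995.

\bibitem{MW} P. S. Muhly and D. P. Williams, \emph{Renault's equivalence theorem for groupoid crossed products}, NYJM Monographs, vol.~3, 2008.

\bibitem{NS} M. M. Nilsen and R. R. Smith, \emph{Approximation properties for crossed products by actions and coactions}, Internat. J. Math. \textbf{12} (2001), 595--608.

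\bibitem{renault15} J. Renault, \emph{Topological amenability is a Borel property}, Math. Scand. \textbf{117} (2015), 5--30.

\bibitem{SW} A. Sims and D. P. Williams, \emph{Amenability for Fell bundles over groupoids}, Illinois J. Math. \textbf{57} (2013), 429--444; arXiv:1201.0792.

\bibitem{SW2} A. Sims and D. P. Williams, \emph{An equivalence theorem for reduced Fell bundle $C^*$-algebras}, New York J. Math. \textbf{19} (2013), 159--178.

\bibitem{takeishi} T. Takeishi, \emph{On nuclearity of $C^*$-algebras of Fell bundles over \'etale groupoids}, Publ. Res. Inst. Math. Sci. \textbf{50} (2014), 251--268.

\bibitem{TFB2} D. P. Williams, \emph{Crossed products of $C^*$-algebras}, Mathematical Surveys and Monographs, vol.~134, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
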